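# Fluid Limits, Moderate Deviations and Oscillations in Many-Server Queues with Dependent Service and Patience Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an overloaded many-server queue in which each customer's service and patience times are dependent. Its steady state is commonly approximated by a fluid equilibrium, and it has been an open problem to justify this by a limit theorem. We show that the approximation is false in general, even for smooth and positively dependent times. For a general joint density we prove a fluid limit with exponential error bounds. When the equilibrium is stable, the stationary waiting time satisfies a central limit theorem and a moderate deviation principle (MDP) with an explicit variance. For two customer classes with phase-type services, under a condition that excludes idling, we find the exact dividing line: the approximation holds for all patience laws if and only if a ratio of Laplace transforms of the service laws has nonnegative real part. The analysis rests on a Volterra representation of the waiting time, exponential martingale estimates, a passivity identity and a Hopf bifurcation.

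## 1. Introduction

In many service systems, the time a customer is prepared to wait is related to the service that customer needs. Such dependence has been measured in call centers (Reich, 2012). Pooling also creates it: when classes with different service and patience laws share one first-come-first-served (FCFS) queue, the two times are dependent in the pooled stream. In both cases the waiting time decides who is served, and therefore how long the next services last.

We study a system with $n$ servers, arrival rate $n\lambda$, and generic service and patience times $(S,T)$, where $\lambda\mathbb ES>1$. If every customer faced the same wait $w^*$, matching admitted work to capacity would give
$$\lambda\,\mathbb E[S;\,T>w^*]=1. \tag{1.1}$$
Wu, Bassamboo and Perry (2019) proposed (1.1) as a stationary fluid approximation, tested it by simulation, and used it for staffing; see also Bassamboo and Randhawa (2016). It is also the one-pool case of the design heuristic of Adan, Boon and Weiss (2019). Moyal and Perry (2022) posed the limit theory behind (1.1) as an open problem. The central question is whether the stationary offered wait converges to $w^*$.

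Most rigorous work assumes that $S$ and $T$ are independent. The fluid model of Whitt (2006) was obtained as a limit by Kang and Ramanan (2010) and Zhang (2013). Its convergence to equilibrium was studied by Long and Zhang (2014) and Atar, Kang, Kaspi and Ramanan (2023). Liu and Whitt (2011) found periodic fluid paths for deterministic services. With dependence, Puha and Ward (2022) give finite-horizon fluid limits for finitely many classes, and Yu and Perry (2023) treat perfectly correlated times in critical loading. To our knowledge, no earlier result decides whether (1.1) describes the steady state.

We show that it need not. For two classes with phase-type service laws, the answer depends on the sign of
$$\operatorname{Re}\frac{1-\mathbb Ee^{-i\omega S_2}}{1-\mathbb Ee^{-i\omega S_1}}. \tag{1.2}$$
If (1.2) is never negative and the fluid system does not idle, then (1.1) is correct for all patience laws. If it is negative at some frequency, there are smooth patience laws for which the wait remains random in the limit and (1.1) underestimates the mean queue length by order $n$. The two mean service times can be arbitrarily close. For general joint laws we also prove a fluid limit, a bound on the error of (1.1), and a sufficient condition for its validity.

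Our probabilistic method comes from Feng, Hasenbein and Pang (2025), who proved an MDP for a single-server queue with waiting-time dependent primitives. They write the wait as a continuous image of noise that includes a martingale whose weights depend on the wait itself. An exponential supermartingale is then used twice. A crude bound on the weights gives concentration at the fluid equilibrium, and that concentration makes the state dependence negligible. We follow this scheme with a Volterra equation, of the type introduced by Reed (2009), in place of their scalar recursion. Stability is elementary for their fluid equation and is the main issue for ours.

Three other ideas are borrowed. Our stability argument is a passivity argument in the sense of Zames (1966). The Markov state in Section 5 is a variant of the first-in-line process of Koole, Nielsen and Nielsen (2012). That small noise avoids unstable equilibria is a familiar principle; see Benaïm (1998) and, for many-server systems, Stolyar and Yudovina (2013).

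### 1.1. Organization of the paper

Section 2 gives the model and the results. Section 3 proves the fluid limit and the stability criteria. Section 4 proves the MDP, and Section 5 constructs the counterexamples. Appendix A states two classical theorems that we use.

### 1.2. Preliminaries and notation

Let $\mathbb C_+=\{z:\operatorname{Re}z\ge0\}$, and write $\hat g$ for the Laplace transform of $g$. For a finite signed measure $\nu$ on $[0,\infty)$, let $\|\nu\|$ be its total variation and $\nu*\chi(t)=\int\chi(t-x)\,\nu(dx)$. The $L^p$ norm of a random variable is $\|\cdot\|_p$. The positive constants $C,c$ never depend on $n$ and may change between lines.

## 2. Model Formulation and Main Results

### 2.1. The model

The $n$-th system has $n$ identical servers, FCFS service and Poisson arrivals of rate $n\lambda$. Customers carry i.i.d. pairs $(S,T)$ with density $f(x,w)$. A customer abandons if service has not started $T$ time units after arrival. Define
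$$G(w,x)=\lambda\mathbb P(T>w,S>x),\quad r(w)=G(w,0),\quad q(w)=\int_0^wr(u)\,du,\quad m(w)=\lambda\mathbb E[S;T>w],$$
$$\gamma(w,x)=\lambda\int_w^\infty f(x,u)\,du,\qquad a(w,x)=\lambda\int_x^\infty f(y,w)\,dy,\qquad k=\gamma-a.$$

**Assumption 2.1 (Model assumptions).**

(i) $\mathbb E(S+T)<\infty$ and $\lambda\mathbb ES>1$.

(ii) The density $a(w,0)/\lambda$ of $T$ is continuous and positive on $[0,\infty)$. Thus (1.1) has a unique solution $w^*>0$.

(iii) $a(w^*,\cdot)$ is integrable, and $\int_0^\infty\sup_{|w-w^*|\le\eta}|a(w,x)-a(w^*,x)|\,dx\to0$ as $\eta\downarrow0$.

This assumption is in force throughout. The system is empty whenever the infinite-server queue with holding times $S+T$ is empty. This defines a unique stationary version on $\mathbb R$, which we use unless stated otherwise.

Let $V^n(s)$ be the offered wait, that is, the wait of an infinitely patient customer arriving just after time $s$. Put $V^n=V^n(0)$. Let $B^n(t)$ be the number of busy servers and $N^n$ the stationary number waiting. Poisson arrivals see time averages, so Little's law gives
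$$\mathbb EN^n=n\,\mathbb Eq(V^n),\qquad \mathbb EB^n(0)=n\,\mathbb Em(V^n). \tag{2.1}$$

The map $s\mapsto s+V^n(s)$ is nondecreasing. We work with
$$v^n(t)=t-\sup\{s:\ s+V^n(s)\le t\}. \tag{2.2}$$
If all servers are busy, $v^n(t)$ is the time since the arrival of the last customer to enter service. Otherwise it is zero. We show below that $v^n(0)$ has the law of $V^n$.

To state the fluid equation, put
$$H(w,x)=G(w,x)+\int_0^w\gamma(u,x)\,du=G(0,x)+\int_0^wk(u,x)\,du,\qquad \Psi v(t)=\int_0^\infty H(v(t-x),x)\,dx.$$
The function $H$ is continuous in $w$ and is bounded by the integrable function $\bar H(x)=G(0,x)+\int_0^\infty\gamma(u,x)\,du$. Fix $K$ with $\lambda\mathbb E(S+T-K)^+\le1/2$; then $K>w^*$. Let $\mathcal V$ be the set of continuous $v:\mathbb R\to[0,K]$ such that $t-v(t)$ is nondecreasing and
$$q(v(t))=(\Psi v(t)-1)^+,\qquad t\in\mathbb R. \tag{2.3}$$
We give $\mathcal V$ the topology of locally uniform convergence. Since $\int H(w,x)\,dx=q(w)+m(w)$, its only constant element is $w^*$. Finally, let
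$$\Delta(z)=r(w^*)-\int_0^\infty e^{-zx}k(w^*,x)\,dx,\qquad c_0=\sup_{w,x}\mathbb E[S-x\mid S>x,T>w]\le\infty.$$

**Definition 2.2.** The equilibrium is *stable* if

- (S1) the point mass at $w^*$ is the only shift-invariant probability law on $\mathcal V$;
- (S2) $\Delta$ has no zero in $\mathbb C_+$.

### 2.2. Results for a general joint law

**Theorem 2.3 (Fluid limit).** Fix $L,\eta>0$.

(i) If the system starts empty at time $0$, then $\mathbb P(\sup_{[0,L]}|v^n-\bar v|>\eta)\le Ce^{-cn}$. Here $\bar v$ is the unique continuous solution of
$$q(\bar v(t))=\Big(\int_0^tH(\bar v(t-x),x)\,dx-1\Big)^+.$$

(ii) In stationarity, $\mathbb P(\inf_{v\in\mathcal V}\sup_{[-L,L]}|v^n-v|>\eta)\le Ce^{-cn}$. The processes $v^n$ are tight, and every limit law is a shift-invariant law on $\mathcal V$.

(iii) Every $v\in\mathcal V$ satisfies $\sup_t|v(t)-w^*|\le c_0$.

**Theorem 2.4 (Stable case).** Suppose that the equilibrium is stable, and let
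$$\sigma^2=\frac1\pi\int_{\mathbb R}\frac{\lambda\mathbb E[1-\cos\omega S;\ T>w^*]}{\omega^2\,|\Delta(i\omega)|^2}\,d\omega.$$
Then $\mathbb P(|V^n-w^*|>\eta)\le Ce^{-cn}$ for each $\eta>0$, and $\sqrt n(V^n-w^*)\Rightarrow\mathcal N(0,\sigma^2)$. If $b_n\to\infty$ and $b_n/\sqrt n\to0$, then $\sqrt n(V^n-w^*)/b_n$ satisfies a large deviation principle with speed $b_n^2$ and rate function $x^2/(2\sigma^2)$.

**Theorem 2.5.** If $\int_0^\infty|k(w,x)|\,dx<r(w)$ for all $w>0$, then the equilibrium is stable.

The condition holds when $k\ge0$. This is the case, for example, if the copula density of $(S,T)$ lies in $[c_-,c_+]\subset(0,\infty)$ and every service hazard rate is at least $c_+/c_-$ times every patience hazard rate.

### 2.3. A sharp criterion for two classes

Now let class $i\in\{1,2\}$ arrive at rate $n\lambda_i$. Its service time $S_i$ has density $f_i$, survival function $g_i$ and mean $s_i$. Its patience time $T_i$ is independent of $S_i$, with a finite mean and a continuous positive density. Put $r_i(w)=\lambda_i\mathbb P(T_i>w)$ and $h_i=-r_i'(w^*)$. Then $G=r_1g_1+r_2g_2$, Assumption 2.1(iii) holds, and
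$$\Delta(z)=\sum_{i=1}^2\big(r_i(w^*)z+h_i\big)\hat g_i(z). \tag{2.4}$$

For $z\in\mathbb C_+\setminus\{0\}$, the number $z\hat g_i(z)=1-\hat f_i(z)$ has positive real part. Hence $R=\hat g_2/\hat g_1$ is continuous on $\mathbb C_+$, tends to $1$ at infinity, and takes no value in $(-\infty,0]$. Consider the condition
$$\operatorname{Re}R(i\omega)\ge0\quad\text{for all }\omega\in\mathbb R. \tag{P}$$
Exchanging the classes replaces $R$ by $1/R$. So if (P) fails, we can label the classes so that
$$\operatorname{Re}R(i\omega_0)<0<\operatorname{Im}R(i\omega_0)\quad\text{for some }\omega_0>0. \tag{2.5}$$

**Theorem 2.6.**

(i) Suppose that (P) holds and both service hazard rates are bounded by $\mu_{\max}$. If $w^*>c_0$ or $\lambda\ge\mu_{\max}$, then the equilibrium is stable.

(ii) Suppose that the service laws are phase-type and (2.5) holds. For every $w^*>0$ there are arrival rates and smooth patience densities, with equilibrium $w^*$, such that no subsequence of $V^n$ converges in law to a constant, and
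$$\liminf_{n\to\infty}\mathbb EN^n/n>q(w^*).$$
They can be chosen so that the ratio of the density of $T_2$ to that of $T_1$ is increasing.

Phase-type laws have bounded hazard rates and bounded mean residual lives. Let $\bar c$ be the supremum of the mean residual lives of $S_1$ and $S_2$. Then $c_0\le\bar c$ for all patience laws, and Theorems 2.4 and 2.6 give the following.

**Corollary 2.7.** Fix two phase-type service laws. Then $V^n\Rightarrow w^*$ for all arrival rates and patience laws with $w^*>\bar c$ if and only if (P) holds.

**Example 2.8.**

(a) If both service densities are nonincreasing, then both numbers $1-\hat f_i(i\omega)$ lie in the first quadrant for $\omega>0$. So (P) holds.

(b) Let $S_1$ be Erlang with three phases of rate $1$, and $S_2$ exponential with rate $\mu$. Then $125/R(2i)=136-\mu-(68\mu+2)i$, so (2.5) holds for $\mu>136$.

(c) Fix $j\ge2$ and $\varepsilon=1/j$. Let $S_1,S_2$ be Erlang with $jl$ and $(j+1)l$ phases of rate $jl$, so that their means are $1$ and $1+\varepsilon$. For $2\pi/(1+\varepsilon)<\omega<2\pi$,
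$$R(i\omega)\longrightarrow e^{-i\omega\varepsilon/2}\,\frac{\sin(\omega(1+\varepsilon)/2)}{\sin(\omega/2)}\qquad\text{as }l\to\infty.$$
The limit lies in the open second quadrant, so (2.5) holds for large $l$. In the resulting counterexample, $S$ is stochastically increasing in $T$.

**Remark 2.9.** The alternative conditions $w^*>c_0$ and $\lambda\ge\mu_{\max}$ serve only to exclude idling in the fluid model. We do not know whether they can be dropped. We also do not identify the limit law in Theorem 2.6(ii), or give a sharp criterion for three or more classes.

## 3. Fluid Analysis

### 3.1. Representation and exponential bounds

We begin with a deterministic identity.

**Lemma 3.1.** Let $V\ge0$, and suppose that $\beta(s)=s+V(s)$ is nondecreasing with $\beta(-\infty)=-\infty$. Define $v$ as in (2.2), and let
$$\Lambda(t)=\int G\big(V(s),t-\beta(s)\big)\mathbf 1\{\beta(s)\le t\}\,ds.$$
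Then
$$V(s)>w\ \Rightarrow\ v(s+w)\ge w,\qquad V(s)\le w\ \Rightarrow\ v(s+w)\le w, \tag{3.1}$$
$$\Lambda(t)+q(v(t))=\Psi v(t),\qquad \Lambda(t)\le\lambda\mathbb E(S+T-v(t))^+. \tag{3.2}$$

*Proof.* The implications (3.1) follow from the monotonicity of $\beta$.

Fix a mark $(x,w)$. A customer with this mark who arrives at $s$ would leave the waiting room at $e(s)=\beta(s)\wedge(s+w)$. The set $\{s:e(s)\le t\}$ is a half-line ending at $t-(v(t)\wedge w)$. So $\{s:t-x<e(s)\le t\}$ has length $x+(v(t-x)\wedge w)-(v(t)\wedge w)$.

Except for countably many $w$, the level sets $\{V=w\}$ and $\{v=w\}$ are Lebesgue null. For all other $w$, (3.1) shows that the part of the above set with $V(s)>w$ has length $\int_0^x\mathbf 1\{v(t-y)>w\}\,dy$. Therefore
$$\big|\{s:V(s)<w,\ \beta(s)\le t<\beta(s)+x\}\big|+(v(t)\wedge w)=(v(t-x)\wedge w)+\int_0^x\mathbf 1\{v(t-y)<w\}\,dy.$$
Integrating against $\lambda f(x,w)$ gives the identity in (3.2).

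For the inequality, $\beta(s)\le t$ forces $s\le t-v(t)$. Also $G(V(s),t-\beta(s))\le\lambda\mathbb P(S+T>t-s)$. Integrate over $s$. ∎

By (3.1) and stationarity, $V^n$ and $v^n(0)$ have the same law.

Let $\widetilde{\mathcal P}$ be the Poisson measure of marked arrivals, compensated by $n\lambda f(x,w)\,ds\,dx\,dw$. For a predictable integrand $\phi$ with values in $\{-1,0,1\}$, write
$$X_\phi=\frac1n\int\phi\,d\widetilde{\mathcal P},\qquad Y_\phi=\lambda\int|\phi|\,f\,ds\,dx\,dw.$$
We use only integrands for which $Y_\phi$ is bounded.

**Lemma 3.2.** For $y>0$, $0\le\theta\le1$ and $2\le p\le ny$,
$$\mathbb E\big[e^{n\theta|X_\phi|};Y_\phi\le y\big]\le2e^{n\theta^2y},\qquad \big\|X_\phi\mathbf 1\{Y_\phi\le y\}\big\|_p\le2\sqrt{yp/n}.$$

*Proof.* For $|\theta|\le1$ we have $e^{\theta\phi}-1-\theta\phi\le\theta^2|\phi|$. The exponential supermartingale of the Poisson integral then gives $\mathbb E\exp(n\theta X_\phi-n\theta^2Y_\phi)\le1$. Using both signs of $\theta$ proves the first bound. For the second, use $|X|^p\le(p/(en\theta))^pe^{n\theta|X|}$ with $\theta=\sqrt{p/(ny)}$. ∎

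Under FCFS, a customer's offered wait depends only on earlier customers. So the integrand
$$\phi_t(s,x,w)=\mathbf 1\{w>V^n(s-),\ 0\le t-s-V^n(s-)<x\}$$
is predictable. Its sum over all arrivals is $B^n(t)$, and $Y_{\phi_t}=\Lambda(t)$. With $\epsilon^n(t)=X_{\phi_t}$, Lemma 3.1 gives the representation
$$q(v^n(t))+B^n(t)/n=\Psi v^n(t)+\epsilon^n(t). \tag{3.3}$$

Since $B^n(t)=n$ when $v^n(t)>0$, (3.2) and (3.3) imply
$$q(v^n)=(\Psi v^n+\epsilon^n-1)^+,\qquad v^n(t)\le K\ \text{ whenever }\epsilon^n(t)<1/2. \tag{3.4}$$
Moreover $Y_{\phi_t}\le\lambda\mathbb E(S+T)$. Lemma 3.2 with a small $\theta$ and Jensen's inequality give, for all $L,\eta>0$,
$$\mathbb P\Big(\int_{-L}^L|\epsilon^n(t)|\,dt>\eta\Big)\le2e^{-cn}. \tag{3.5}$$

### 3.2. Fluid limit

**Lemma 3.3.** Let $(v_j,\epsilon_j)$ be deterministic functions satisfying (3.4), with $v_j\ge0$ and $t-v_j(t)$ nondecreasing. If $\epsilon_j\to0$ in $L^1_{\rm loc}$, then a subsequence of $v_j$ converges locally uniformly to an element of $\mathcal V$.

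*Proof.* Pass to a subsequence along which $\epsilon_j\to0$ almost everywhere. Then $\limsup v_j\le K$ almost everywhere. By monotonicity and Helly's theorem, a further subsequence converges pointwise to some $v$. Dominated convergence shows that $v$ satisfies (2.3) almost everywhere.

The function $v$ has only countably many discontinuities, so $\Psi v$ is continuous. Thus $v$ agrees almost everywhere with a continuous function, and monotonicity forces agreement everywhere. Finally, monotone functions with a continuous pointwise limit converge locally uniformly. ∎

*Proof of Theorem 2.3(i) and (ii).* Lemma 3.3 shows that $\mathcal V$ is compact. It also shows that for given $L,\eta$ there are $L',\eta'$ such that $\int_{-L'}^{L'}|\epsilon^n|\le\eta'$ puts $v^n$ within $\eta$ of $\mathcal V$ on $[-L,L]$. Now (3.5) gives (ii).

For (i), set $V^n=v^n=0$ at negative times. Removing the arrivals before time $0$ subtracts $\int_t^\infty H(0,x)\,dx$ from $\Lambda(t)$. So (3.3) holds with the integral defining $\Psi$ cut at $x=t$. The proof of Lemma 3.3 applies unchanged and produces continuous solutions of the equation in (i).

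It remains to prove uniqueness. Two solutions bounded by $K'$ satisfy
$$r(K')\,|v-\tilde v|(t)\le\int_0^t\sup_{w\le K'}|k(w,x)|\,|v-\tilde v|(t-x)\,dx.$$
The kernel is at most $\gamma(0,x)+\max_{w\le K'}a(w,0)$, which is locally integrable. Contraction on successive short intervals gives $v=\tilde v$. ∎

### 3.3. Stability of the fluid equation

Let $v\in\mathcal V$ and $\alpha(t)=t-v(t)$. Apply Lemma 3.1 with $\beta$ the generalized inverse of $\alpha$, and change variables. The busy fraction is
$$\Lambda(t)=\int_{-\infty}^tG(v(u),t-u)\,d\alpha(u)=\Psi v(t)\wedge1. \tag{3.6}$$
In particular, $\Lambda(t)=1$ when $v(t)>0$.

*Proof of Theorem 2.3(iii).* Assume $c_0<\infty$. The residual work in service,
$$U(t)=\int_{-\infty}^t\int_{t-u}^\infty G(v(u),y)\,dy\,d\alpha(u),$$
satisfies $0\le U\le c_0$ and $dU=m(v)\,d\alpha-\Lambda\,dt$. So $W=v+U$ is bounded and continuous, with
$$dW=(m(v)-1)\,d\alpha+(1-\Lambda)\,dt.$$

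Suppose $W(t_0)<w^*$. Since $dW\ge0$ where $W<w^*$, we have $v\le W\le W(t_0)$ on $(-\infty,t_0]$. On this half-line $dW\ge(m(W(t_0))-1)\,d\alpha$. As $\alpha(-\infty)=-\infty$, this contradicts boundedness.

Suppose $W(t_0)>w^*+c_0$. The same reasoning gives $v\ge W(t_0)-c_0>w^*$ and $\Lambda=1$ on $(-\infty,t_0]$. Then $dW\le-c\,d\alpha$ there, again a contradiction. Hence $w^*\le W\le w^*+c_0$, which proves the claim. ∎

*Proof of Theorem 2.5.* Let $v\in\mathcal V$ have infimum $w_-$ and supremum $w_+$. If $w_-<w_+$, then (2.3) gives
$$q(w_+)-q(w_-)\le\int_{w_-}^{w_+}\int_0^\infty|k(w,x)|\,dx\,dw<\int_{w_-}^{w_+}r(w)\,dw,$$
which is impossible. So $\mathcal V=\{w^*\}$ and (S1) holds. The hypothesis at $w^*$ gives (S2). ∎

*Proof of Theorem 2.6(i).* Let $v\in\mathcal V$. By (3.6),
$$d\Lambda=r(v)\,d\alpha-D\,dt,\qquad D(t)=\sum_i\int_{-\infty}^tf_i(t-u)\,r_i(v(u))\,d\alpha(u)\le\mu_{\max}\Lambda(t).$$

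We first show that $\Lambda\equiv1$. If $w^*>c_0$, this follows from Theorem 2.3(iii). If $\lambda\ge\mu_{\max}$, then on the open set $\{\Lambda<1\}$ we have $v=0$ and $\dot\Lambda\ge\mu_{\max}(1-\Lambda)$. Were this set nonempty, $\Lambda$ would become negative backward in time.

Thus $\alpha$ is absolutely continuous with bounded derivative $D/r(v)$. Put
$$\tilde r_i(w)=r_i(w)-r_i(w^*),\qquad u_i=r_i(v)\dot\alpha-r_i(w^*)=\tilde r_i(v)-r_i(v)\dot v.$$
Subtracting (1.1) from (3.6) gives $g_1*u_1+g_2*u_2=0$.

Now let $v$ have a shift-invariant law on $\mathcal V$. Then $(u_1,u_2)$ is bounded and stationary. Let $\varsigma$ be the spectral measure of $u_2$, taken without centering. The spectral theorem and (P) give
$$\mathbb E[u_1u_2]=-\int\operatorname{Re}R(i\omega)\,\varsigma(d\omega)\le0.$$
On the other hand,
$$u_1u_2=(\tilde r_1\tilde r_2)(v)+(r_1r_2)(v)\,\dot v^2-(\tilde r_1r_2+\tilde r_2r_1)(v)\,\dot v.$$
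The last term is the time derivative of a bounded function of $v$, so it has mean zero. The first two terms are nonnegative, and the first is positive unless $v=w^*$. Hence $v=w^*$ almost surely, which is (S1).

By the maximum principle, (P) implies $\operatorname{Re}R\ge0$ on $\mathbb C_+$. By (2.4), a zero $z\in\mathbb C_+$ of $\Delta$ would satisfy
$$R(z)=-\frac{r_1(w^*)z+h_1}{r_2(w^*)z+h_2}.$$
The right side has negative real part. This proves (S2). ∎

## 4. Proof of the Moderate Deviation Results

We prove Theorem 2.4 in three steps.

### 4.1. Concentration at the equilibrium

Let $\chi=(v^n\wedge K)-w^*$ and $J_\eta=\mathbf 1\{|v^n-w^*|>\eta\}$, where $0<\eta<w^*\wedge(K-w^*)$. Subtracting the equilibrium equation from (3.3) gives
$$r(w^*)\chi-k(w^*,\cdot)*\chi=\epsilon^n+\mathcal E,\qquad |\mathcal E|\le\nu_\eta*|\chi|+\nu*J_\eta. \tag{4.1}$$
Here, with suprema over $|w-w^*|\le\eta$,
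$$\nu_\eta(dx)=\sup|r(w)-r(w^*)|\,\delta_0(dx)+\sup|k(w,x)-k(w^*,x)|\,dx,$$
$$\nu(dx)=C\delta_0(dx)+\big(\bar H(x)+K|k(w^*,x)|\big)\,dx.$$
The atom of $\nu$ also covers the idle fraction $1-B^n/n$, which is at most $J_\eta$. Assumption 2.1 gives $\|\nu_\eta\|\to0$ as $\eta\downarrow0$.

By (S2) and Theorem A.1, there is a finite signed measure $\varrho$ on $[0,\infty)$ with $\hat\varrho=1/\Delta$. Since $\chi$ is bounded,
$$\chi=\varrho*(\epsilon^n+\mathcal E). \tag{4.2}$$
Both (4.1) and (4.2) also hold for every $v\in\mathcal V$, with $\epsilon^n=0$. Fix $\eta$ so that $\|\varrho\|\|\nu_\eta\|\le1/2$.

**Lemma 4.1.** If the equilibrium is stable, then $\mathcal V=\{w^*\}$.

*Proof.* Let $v\in\mathcal V$. The limit points of $v(t+\cdot)$ as $t\to-\infty$ form a nonempty compact invariant set, which carries an invariant law. By (S1), $v(t_j+\cdot)\to w^*$ along some sequence $t_j\to-\infty$.

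Suppose $|\chi(t_0)|>\eta'$ for some $t_0$ and some $\eta'\in(0,\eta]$. For large $j$, let $\tau_j$ be the first time after $t_j$ at which $|\chi|=\eta'$. Then $|\chi|\le\eta'$ on $[\tau_j-L_j,\tau_j]$, where $L_j\to\infty$. Evaluating (4.2) at $\tau_j$ gives $\eta'\le\eta'/2+o(1)$, a contradiction. ∎

Theorem 2.3(ii) now gives, for all $L,\eta>0$,
$$\mathbb P\Big(\sup_{[-L,L]}|v^n-w^*|>\eta\Big)\le Ce^{-cn}. \tag{4.3}$$
This proves the first assertion of Theorem 2.4.

### 4.2. The error terms

Let $p=p_n\ge2$ satisfy $p/n\to0$, and put $a_n=\sqrt{p/n}$. Lemma 3.2 gives $\|\epsilon^n(0)\|_p\le Ca_n$. By (4.3), $\|J_\eta(0)\|_p\le Ce^{-cn/p}=o(a_n)$.

Stationarity and Minkowski's inequality, applied to (4.1) and (4.2), give $\|\chi(0)\|_p\le Ca_n$. Returning to (4.1) and letting $\eta\downarrow0$, we obtain
$$\|\mathcal E(0)\|_p=o(a_n). \tag{4.4}$$

Next we remove the dependence of the weights on the waiting time. Let $\phi_t^\circ$ be $\phi_t$ with $V^n$ replaced by the constant $w^*$, and let $\epsilon^\circ(t)=X_{\phi_t^\circ}$.

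**Lemma 4.2.** $\|\epsilon^n(0)-\epsilon^\circ(0)\|_p=o(a_n)$.

*Proof.* Put $\phi=\phi_0-\phi_0^\circ$. Both indicators vanish unless $0\le-s<x+w$, so $Y_\phi\le\lambda\mathbb E(S+T)$.

Suppose that $|V^n-w^*|\le\eta$ on $[-L,0]$. For $s\in[-L,0]$, the indicators can then differ only if one of $|w-w^*|$, $|s+w^*|$ and $|s+w^*+x|$ is at most $\eta$. Hence
$$Y_\phi\le\lambda\mathbb E(S+T-L)^++\lambda L\,\mathbb P(|T-w^*|\le\eta)+4\lambda\eta.$$
Given $y>0$, choose $L$ and then $\eta$ to make this at most $y$. By (3.1) and (4.3), $\mathbb P(Y_\phi>y)\le Ce^{-cn}$.

Lemma 3.2 and the Cauchy–Schwarz inequality now give
$$\|X_\phi\|_p\le2\sqrt y\,a_n+\|X_\phi\|_{2p}\,\mathbb P(Y_\phi>y)^{1/(2p)}=2\sqrt y\,a_n+o(a_n).$$
Let $y\downarrow0$. ∎

### 4.3. Conclusion

By (4.2), (4.4) and Lemma 4.2,
$$\|\chi(0)-\varrho*\epsilon^\circ(0)\|_p=o(a_n). \tag{4.5}$$
We have $\varrho*\epsilon^\circ(0)=n^{-1}\int\psi\,d\widetilde{\mathcal P}$, with the bounded deterministic integrand
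$$\psi(s,x,w)=\mathbf 1\{w>w^*\}\,(\varrho*\mathbf 1_{[0,x)})(-s-w^*).$$
Plancherel's theorem gives $\lambda\int\psi^2f\,ds\,dx\,dw=\sigma^2$. So whenever $b_n/\sqrt n\to0$, the Poisson exponential formula yields
$$b_n^{-2}\log\mathbb E\exp\big(\theta b_n\sqrt n\,\varrho*\epsilon^\circ(0)\big)\longrightarrow\theta^2\sigma^2/2,\qquad\theta\in\mathbb R.$$

Taking $b_n=1$ and $p=2$ proves the central limit theorem. If $b_n\to\infty$, the Gärtner–Ellis theorem gives the MDP for $\varrho*\epsilon^\circ(0)$. With $p=b_n^2$, Markov's inequality and (4.5) give, for each $\eta>0$,
$$b_n^{-2}\log\mathbb P\big(|\chi(0)-\varrho*\epsilon^\circ(0)|>\eta b_n/\sqrt n\big)\longrightarrow-\infty.$$
Exponential equivalence transfers the MDP to $\chi(0)$ (Dembo and Zeitouni, 1998, Theorem 4.2.13). By (4.3), it then transfers to $V^n-w^*$. ∎

## 5. Proof of Theorem 2.6(ii)

We choose patience laws for which a small attracting cycle surrounds the equilibrium. The queue leaves the equilibrium in polynomial time and then remains near the cycle for much longer.

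### 5.1. A Markov representation

Represent the two service laws on disjoint sets of phases, with $d$ phases in total, all reachable. Let $\mathbf Q$ be the subgenerator and $\boldsymbol\pi_1,\boldsymbol\pi_2$ the initial row vectors. Thus $\hat g_i(z)=\boldsymbol\pi_i(z-\mathbf Q)^{-1}\mathbf 1$. Let the row vector $X^n(t)$ record the fraction of servers in each phase.

The time $t-v^n(t)$ is a stopping time for the marked arrival process, and later arrivals have not affected the servers by time $t$. Therefore $(X^n,v^n)$ is Markov.

While all servers are busy, $v^n$ grows at unit rate. At a completion, the ages of the waiting class $i$ customers form a Poisson process of intensity $nr_i(w)\,dw$ on $(0,v^n)$. The oldest waiting customer enters service, and its age is the new value $v'$ of $v^n$. If nobody is waiting, then $v'=0$.

Put $q_i(w)=\int_0^wr_i$. By optional stopping,
$$\mathbb P(\text{a class }i\text{ customer enters})=n\,\mathbb E[q_i(v^n)-q_i(v')].$$
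So these entries cancel in the drift of
$$Z^n=X^n+\sum_iq_i(v^n)\boldsymbol\pi_i.$$
The vector $Z^n$ is bounded and determines the state, because $v^n=\mathsf v(Z^n)$ with $\mathsf v(y)=q^{-1}((y\mathbf 1-1)^+)$. We obtain
$$Z^n(t)=Z^n(0)+\int_0^t\mathsf F(Z^n(s))\,ds+\mathcal M^n(t), \tag{5.1}$$
where $\mathcal M^n$ is a martingale and
$$\mathsf F(y)=y\mathbf Q+\varphi(\mathsf v(y)),\qquad \varphi(w)=\sum_i\big(r_i(w)\boldsymbol\pi_i-q_i(w)\boldsymbol\pi_i\mathbf Q\big).$$

Jumps occur at rate at most $Cn$. Their sizes are stochastically bounded by $C(1+\mathsf E)/n$, where $\mathsf E$ is standard exponential. The exponential supermartingale and Doob's inequality give, uniformly in the initial state,
$$\mathbb P\Big(\sup_{[0,L]}|\mathcal M^n|>\eta\Big)\le Ce^{-cn}. \tag{5.2}$$

The equilibrium of $\mathsf F$ is $y^*=-\varphi(w^*)\mathbf Q^{-1}$. Its Jacobian acts on row vectors as $A=\mathbf Q+\mathbf 1\varphi'(w^*)/r(w^*)$. The determinant formula for a rank-one perturbation gives
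$$\det(z-A)=\det(z-\mathbf Q)\,\Delta(z)/r(w^*). \tag{5.3}$$

### 5.2. A simple crossing of the imaginary axis

Write $\rho=r_1(w^*)/r_2(w^*)$, $h=h_1/r_2(w^*)$ and $\theta_2=h_2/r_2(w^*)$. By (2.4) and (5.3), the eigenvalues of $A$ in $\mathbb C_+$ are the zeros there of the rational function
$$\Gamma(z)=\rho z+h+(z+\theta_2)R(z),$$
with the same multiplicities.

**Lemma 5.1.** Under (2.5), there are $\rho,h,\theta_2>0$, with $\rho\theta_2/h$ as small as we wish, such that the zeros of $\Gamma$ in $\mathbb C_+$ are exactly one simple pair $\pm i\omega\neq0$. This pair satisfies $\operatorname{Re}\,dz/dh>0$.

*Proof.* Put $\rho_0(\omega)=-\operatorname{Re}R(i\omega)$ and $h_0(\omega)=\omega\operatorname{Im}R(i\omega)$. For $\omega>0$, the equation $\Gamma(i\omega)=0$ is equivalent to
$$\rho=\rho_0(\omega)-\theta_2h_0(\omega)/\omega^2,\qquad h=h_0(\omega)+\theta_2\rho_0(\omega). \tag{5.4}$$
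Both $\rho_0$ and $h_0$ are rational and positive at $\omega_0$. They are nonconstant, since $\rho_0(\infty)=-1$ and $h_0(0)=0$.

First take $\theta_2=0$. Choose $\rho=\rho_0(\omega_1)$ with $\omega_1$ near $\omega_0$, avoiding the finitely many values that $\rho_0$ takes at critical points of $\rho_0$ or $h_0$. Let $h_c$ be the least positive value of $h_0$ on the finite set $\{\omega>0:\rho_0(\omega)=\rho\}$.

Since $R$ is never negative real, at $h=0$ the only zero of $\Gamma$ in $\mathbb C_+$ is a simple zero at the origin. It moves to the left as $h$ increases. No zero can enter $\mathbb C_+$ from infinity, because $R\to1$. By (5.4), $\Gamma$ therefore has no zero in $\mathbb C_+$ for $0<h<h_c$.

At $h=h_c$, the zeros in $\mathbb C_+$ are finitely many pairs $\pm i\omega^{(j)}$. At each of them,
$$\Gamma'(i\omega)=-\omega\rho_0'(\omega)+ih_0'(\omega)$$
has nonzero real part. So each zero is simple, and $dz/dh=-1/\Gamma'$ has nonzero real part. This real part is positive, because the zero arrives from the left.

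It remains to separate the pairs. By the implicit function theorem, pair $j$ lies on the axis at a smooth value $h^{(j)}(\rho,\theta_2)$. From (5.4), the gradient of $h^{(j)}$ at our base point is
$$\Big(\vartheta_j,\ \rho+\frac{\vartheta_jh_c}{(\omega^{(j)})^2}\Big),\qquad \vartheta_j=\frac{h_0'(\omega^{(j)})}{\rho_0'(\omega^{(j)})}\ne0.$$
These gradients are pairwise distinct. Hence an arbitrarily small perturbation with $\theta_2>0$ makes the values $h^{(j)}$ pairwise distinct. Take $h$ to be the smallest of them. ∎

### 5.3. Choice of the patience laws

Take the parameters from Lemma 5.1, with $\theta_c:=h/\rho>\max(1,s_2/s_1)\,\theta_2$. Choose $r_1^*,r_2^*$ with ratio $\rho$ and $r_1^*s_1+r_2^*s_2=1$, and let $r^*=r_1^*+r_2^*$. For parameters $\theta$ near $\theta_c$ and $\kappa>0$, put
$$r_2(w^*+u)=r_2^*e^{-\theta_2u},\qquad r_1(w^*+u)=r_1^*\exp\Big(-\theta u+\frac{u^2}2+\frac{\kappa u^3}3\Big). \tag{5.5}$$
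The formula for $r_1$ is used only for $|u|\le u_0$, with $u_0$ small. Near $y^*$, the field $\mathsf F$ as a function of $y-y^*$ depends only on these local formulas.

At $\theta=\theta_c$, let $\mathsf e$ be an eigenvector of $A$ for $i\omega$. Let $\ell$ be the corresponding spectral functional, with $\ell(\mathsf e)=1$. The eigenvalue moves with velocity
$$z'(\theta_c)=-\frac{r_1^*}{r^*}\,(\mathsf e\mathbf 1)\,\ell(\boldsymbol\pi_1),$$
whose real part is positive by Lemma 5.1. In particular, $\mathsf e\mathbf 1\ne0$.

The parameter $\kappa$ does not affect the first two derivatives of $\mathsf F$ at $y^*$. It adds
$$2\kappa r_1^*(r^*)^{-3}\,|\mathsf e\mathbf 1|^2\,(\mathsf e\mathbf 1)\,\boldsymbol\pi_1$$
to $D^3\mathsf F(\mathsf e,\mathsf e,\bar{\mathsf e})$. The first Lyapunov coefficient in Theorem A.2 is therefore
$$l_1=l_1\big|_{\kappa=0}-\frac{\kappa\,|\mathsf e\mathbf 1|^2}{\omega\,(r^*)^2}\operatorname{Re}z'(\theta_c).$$
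Fix $\kappa$ so large that $l_1<0$.

The hazard rate of $T_1$ at $w^*+u$ is $\theta-u-\kappa u^2$. Fix $u_0<w^*$ so small that, for $\theta$ near $\theta_c$, this rate is strictly decreasing and exceeds $\max(1,s_2/s_1)\theta_2$ on $|u|\le u_0$. Then fix $\theta$ slightly larger than $\theta_c$, so that Theorem A.2 applies within the region $|\mathsf v-w^*|<u_0$.

Extend the hazard rate to a smooth function $\theta_1(w)$ on $[0,\infty)$ with the same two properties. This determines $r_1$, and we set $\lambda_i=r_i(0)$. The density ratio of $T_2$ to $T_1$ is proportional to $r_2/(\theta_1r_1)$, which is increasing.

Let $\Phi_t$ be the flow of $\mathsf F$. The normal form in Theorem A.2 provides compact sets $\mathcal B\subset\mathcal C$ with these properties:

- $y^*$ lies in the interior of $\mathcal C$ and outside $\mathcal B$.
- For $t>0$, the map $\Phi_t$ sends each of $\mathcal B$ and $\mathcal C$ into its own interior.
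- Every point of $\mathcal D:=\bigcap_{t\ge0}\Phi_t(\mathcal C)$ other than $y^*$ eventually enters the interior of $\mathcal B$.

In normal-form coordinates, $\mathcal C$ is a disc times a ball, and $\mathcal B$ is an annulus around the cycle times the same ball. The matrix $A$ is now hyperbolic, with a two-dimensional unstable space.

### 5.4. Escape from the equilibrium

**Lemma 5.2.** There is an open ball $\mathcal U\subset\mathcal C\setminus\mathcal B$, centered at $y^*$, from which $Z^n$ exits in expected time at most $Cn$, uniformly in the initial state.

*Proof.* Let $\Sigma_n(y)/n$ be the rate of the predictable covariation of $\mathcal M^n$ in state $y$. Near $y^*$, the matrices $\Sigma_n$ converge uniformly to a continuous $\Sigma$.

We claim that $\Sigma(y^*)$ is positive definite. Every phase is occupied at $y^*$. Multiplied by $n$, the limiting jumps there are of two kinds:

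- $e_k-e_j$, for each possible phase transition from $j$ to $k$;
- $e_k-e_j-\mathsf E\sum_i(r_i^*/r^*)\boldsymbol\pi_i$, for each exit phase $j$ and initial phase $k$, with $\mathsf E$ exponential.

A linear functional that annihilates all these jumps must annihilate $\sum_ir_i^*\boldsymbol\pi_i$. It must also take the same value on every $e_j$, by reachability. So it is zero, and the claim follows.

Choose positive definite quadratic forms $P_u$ and $P_s$ on the unstable and stable spaces of $A$, with derivatives along the linear flow that are positive and negative definite, respectively. Extend them to $\mathbb R^d$ by the spectral projections. For $M$ large, $P=MP_u-P_s$ satisfies $\operatorname{tr}(P\Sigma(y^*))>0$.

On a sufficiently small ball $\mathcal U$, the generator of $Z^n$ applied to $P(y-y^*)$ therefore equals
$$\nabla P(y-y^*)\cdot\mathsf F(y)+\frac1n\operatorname{tr}(P\Sigma_n(y))\ \ge\ \frac cn$$
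for large $n$. Since $Z^n$ is bounded, Dynkin's formula proves the lemma. ∎

**Lemma 5.3.** In stationarity, $\mathbb P(Z^n(0)\in\mathcal U)\to0$.

*Proof.* By compactness, there are $t_1$ and an open set $\mathcal O\supset\mathcal D\setminus\mathcal U$, with $\overline{\mathcal O}\subset\mathcal C$, such that $\Phi_{t_1}(\overline{\mathcal O})$ lies in the interior of $\mathcal B$. There is also $t_2$ with $\Phi_{t_2}(\mathcal C)\subset\mathcal O\cup\mathcal U$. Put $L=t_1+t_2+2$.

Fix a small $\eta$. By (5.2), with probability $1-o(1)$ the martingale $\mathcal M^n$ oscillates by at most $\eta$ on every interval of length $L$ in $[0,n^4]$. On this event, (5.1) and Gronwall's inequality show that, from any time at which $Z^n\in\mathcal C$, the process follows the flow to within $C\eta$ for time $L$.

Consequently, up to time $n^4$:

- After visiting $\mathcal C$, the process is in $\mathcal C$ at all times at least one unit later. The same holds for $\mathcal B$. This follows by iterating over time steps in $[1,2]$.
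- If $Z^n(0)\in\mathcal U$, then $Z^n(t)\in\mathcal O\cup\mathcal U$ for all $t\ge t_2+1$.
- If $Z^n(t)\in\mathcal O$, then $Z^n(t+t_1)\in\mathcal B$.

By Lemma 5.2, with probability $1-O(1/n)$ the process is outside $\mathcal U$ at some time in $[t_2+1,n^2]$. If it started in $\mathcal U$, it is then in $\mathcal O$, so it enters $\mathcal B$ and stays there. Thus, for each fixed $j\ge1$,
$$\mathbb P\big(Z^n(0)\in\mathcal U,\ Z^n(jn^3)\in\mathcal U\big)\to0.$$

By stationarity, the events $\{Z^n(jn^3)\in\mathcal U\}$, $1\le j\le J$, have equal probabilities and are asymptotically disjoint. So $\limsup\mathbb P(Z^n(0)\in\mathcal U)\le1/J$ for every $J$. ∎

### 5.5. Conclusion

Suppose that $V^n$ converges in law to a constant along a subsequence. By Theorem 2.3(ii), that constant is $w^*$. From (5.1) and (5.2), for fixed $t$,
$$Z^n(t)=Z^n(0)e^{\mathbf Qt}+\int_0^t\varphi(v^n(s))\,e^{\mathbf Q(t-s)}\,ds+o_{\mathbb P}(1).$$
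Let $n\to\infty$ and then $t\to\infty$. Since $Z^n$ is bounded and stationary, $Z^n(0)\to y^*$ in probability along the subsequence. This contradicts Lemma 5.3.

Finally, write $m=\Xi\circ q$. Then
$$-\Xi'(q(w))=\frac{r_1(w)}{r(w)}\,s_1\theta_1(w)+\frac{r_2(w)}{r(w)}\,s_2\theta_2.$$
Both $\theta_1$ and $r_1/r$ are strictly decreasing, and $s_1\theta_1>s_2\theta_2$. So $\Xi$ is decreasing and strictly convex.

Let $V$ be any subsequential limit of $V^n$. It is not constant, and $\mathbb Em(V)\le1$ by (2.1). Jensen's inequality gives
$$\Xi(\mathbb Eq(V))<\mathbb Em(V)\le1=\Xi(q(w^*)).$$
Hence $\mathbb Eq(V)>q(w^*)$. Tightness and (2.1) now give $\liminf\mathbb EN^n/n>q(w^*)$. ∎

## Appendix A. Background and Useful Facts

**Theorem A.1** (Paley–Wiener; Gripenberg, Londen and Staffans, 1990, Chapter 2). Let $k\in L^1(0,\infty)$ and $r>0$, and suppose $r-\hat k$ has no zero in $\mathbb C_+$. Then $1/(r-\hat k)$ is the Laplace transform of a finite signed measure on $[0,\infty)$.

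**Theorem A.2** (Hopf bifurcation; Kuznetsov, 2004, Chapters 3 and 5). Let $\mathsf F_\theta$ be a smooth family of vector fields on $\mathbb R^d$ that vanish at $0$. Suppose that at $\theta_c$ the Jacobian has simple eigenvalues $\pm i\omega\ne0$, that all other eigenvalues have negative real part, and that $\operatorname{Re}z'(\theta_c)>0$. Let $\mathsf e$ and $\ell$ be as in Section 5.3. The first Lyapunov coefficient has the form
$$l_1=\frac1{2\omega}\operatorname{Re}\,\ell\big(D^3\mathsf F_{\theta_c}(\mathsf e,\mathsf e,\bar{\mathsf e})\big)+l_1',$$
where $l_1'$ depends only on the first two derivatives of $\mathsf F_{\theta_c}$ at $0$.

Suppose $l_1<0$. Then for $\theta>\theta_c$ close enough to $\theta_c$, the flow near $0$ is topologically equivalent to that of
$$\dot\xi=(\varepsilon+i)\xi-|\xi|^2\xi,\qquad\dot\zeta=-\zeta,\qquad(\xi,\zeta)\in\mathbb C\times\mathbb R^{d-2},$$
on a neighborhood of the disc $\{|\xi|\le\sqrt\varepsilon,\ \zeta=0\}$, for some $\varepsilon>0$. The neighborhood of $0$ can be taken arbitrarily small as $\theta\downarrow\theta_c$.
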